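\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Short proofs for $p$-adic analytic CA-groups]{Short proofs for compact $p$-adic analytic groups with abelian centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By counting the roots of a polynomial, we give an elementary proof of the theorem of L.~Mendon\c ca, Th.~Weigel and T.~Zapata that certain norm one groups of $p$-adic division algebras are CSA-groups, neither pro-$p$ nor abelian. We also shorten the proofs of their two other principal theorems, on $p$-adic Lie algebras and on $2$-Frattini extensions.
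\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{CA} if its non-trivial elements have abelian centralizers. It is \emph{CSA} if each such centralizer $C$ is moreover malnormal, which means that $C\cap hCh^{-1}=\{1\}$ for all $h\notin C$. Finite CA-groups have long been understood, the decisive step being due to Suzuki \cite{Suzuki}. Shumyatsky, Zalesskii and Zapata \cite{ShZZ} took up the profinite case. They showed that a profinite CSA-group is abelian, or pro-$p$, or an extension of a pro-$p$ group by a finite cyclic group of order prime to $p-1$.

Mendon\c ca, Weigel and Zapata proved that the third alternative is needed. Our first aim is a simpler proof of their theorem.

\begin{theorem}[{\cite[Th.~1.1]{MWZ}}]\label{t:CSA}
Let $p$ be an odd prime, let $\ell$ be a prime not dividing $p-1$, and let $D$ be a central division $\Q_p$-algebra of degree $\ell$. Then the group $\SL_1(D)$ of elements of reduced norm $1$ is a profinite $p$-adic analytic CSA-group. It is not pro-$p$ and it is not abelian.
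\end{theorem}

From \cite[\S2.4]{MWZ} we keep two ideas: centralizers in $D$ are fields, and an element normalizing such a field has a power centralizing it. The argument there is already brief, and what we gain is mainly in prerequisites. It separates two cases, appeals to Galois theory and to the degree of a cyclotomic extension, and relies on the structure theory of $\SL_1(D)$ from \cite{Riehm} to see that the group is not pro-$p$. None of this is needed here. Malnormality comes from the fact that a polynomial of degree $\ell$ cannot have $\ell+1$ roots in a field, and $\SL_1(D)$ is not pro-$p$ because otherwise $D$ would be commutative. The first argument applies to every subgroup of $D^\times$ without non-trivial scalars, over any ground field. For related results on subgroups of division algebras of prime degree see \cite{MHT}.

The paper \cite{MWZ} has two further principal theorems, and their proofs can be shortened much more. Call a Lie algebra \emph{CA} if its nonzero elements have abelian centralizers. Call a representation of a Lie algebra \emph{fixed-point-free} if every nonzero element acts injectively.

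\begin{theorem}[{\cite[Th.~1.2]{MWZ}}]\label{t:Lie}
Up to isomorphism, the finite dimensional CA Lie algebras over a finite extension $k$ of $\Q_p$ are exactly the following:
\begin{itemize}
\item[(a)] the abelian algebras $k^n$, and the semidirect products $k^m\ltimes k^n$ with $m\leq n$ and fixed-point-free action;
\item[(b)] for a finite extension $K|k$, and regarded as algebras over $k$,
\begin{itemize}
\item[(b1)] $\mathfrak{sl}_2(K)$,
\item[(b2)] $[D,D]$, where $D$ is a central division $K$-algebra of prime degree;
\end{itemize}
\item[(c)] the semidirect products $Q\ltimes k^n$ with $Q$ as in \textup{(b2)} and fixed-point-free action.
\end{itemize}
\end{theorem}

Earlier work on CA Lie algebras includes \cite{KM}, \cite{AMP} and, over the reals, \cite{Gor}. Like \cite{MWZ}, we quote the classical determination of the anisotropic simple $p$-adic Lie algebras (Fact~\ref{f:Kneser}), and we claim no simplification of that result. We dispense with the reduction to relative rank one, the anisotropic kernel, the list of quasi-split forms, the calculations in unitary and cyclic algebras, and the classification of the solvable algebras in \cite{KM}. Instead we adapt two arguments of \cite[Prop.~2]{AMP} to fields which are not algebraically closed.

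Now let $G$ be a finite group with a central involution $\sigma$, and let
\begin{equation}\label{eq:Phi}
1\longrightarrow\Omega\longrightarrow\Phi\longrightarrow G\longrightarrow1
\end{equation}
be Gasch\"utz's universal Frattini extension with abelian pro-$2$ kernel (see \S\ref{ss:lift}). Following \cite{MWZ}, let $\Omega_+$ be the submodule of $\Omega$ fixed by $\sigma$, put $\Upsilon=\Phi/\Omega_+$, and let $\tau\colon\Upsilon\to G$ be the projection. We write $O_{2'}(C)$ for the largest normal subgroup of odd order of a finite group $C$.

\begin{theorem}[{cf.~\cite[Th.~1.7]{MWZ}}]\label{t:Ups}
If $x\in\Upsilon$ and $\sigma\in\langle\tau(x)\rangle$, then $C=C_\Upsilon(x)$ is finite, and $C=P\ltimes O_{2'}(C)$ with $P$ a cyclic $2$-group.
\end{theorem}

In the $\SL_2$-like groups of \cite{MWZ} the element $\sigma$ is the only involution. For these groups our hypothesis says that $\tau(x)$ has even order, so we recover the theorem as stated there. The original proof goes through minimal resolutions, rank formulas, periodic cohomology and Tate duality. Ours applies Shapiro's lemma twice.

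No result of \cite{MWZ} is assumed below.

\section{Division algebras}

Throughout this section $K$ is a field and $D$ is a central division $K$-algebra of prime degree $\ell$, so that $\dim_KD=\ell^2$.

\subsection{Subgroups without scalars}
We begin with a well-known observation.

\begin{lemma}\label{l:cent}
If $x\in D\smallsetminus K$, then $C_D(x)=K(x)$, and this field has degree $\ell$ over $K$.
\end{lemma}

\begin{proof}
In the chain of division rings $K\subsetneq K(x)\subseteq C_D(x)\subsetneq D$, the $K$-dimension of each term divides $\ell^2$. Hence both middle terms have dimension $\ell$.
\end{proof}

\begin{prop}\label{p:CSA}
Every subgroup $G$ of $D^\times$ with $G\cap K=\{1\}$ is CSA.
\end{prop}

\begin{proof}
Let $C$ be the centralizer in $G$ of a non-trivial element. By Lemma~\ref{l:cent} we have $C=G\cap F$ for a subfield $F$ of degree $\ell$, and $F=K(g)=C_D(g)$ for every $g\in C\smallsetminus\{1\}$. In particular $C$ is abelian.

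Suppose that $1\neq g\in C$, $1\neq h\in G$ and $hgh^{-1}\in C$. We must show that $h\in C$. Conjugation by $h$ maps $F=K(g)$ into itself, so the $\ell+1$ elements
\[
g,\quad hgh^{-1},\quad\ldots,\quad h^\ell gh^{-\ell}
\]
are roots in $F$ of the minimal polynomial of $g$, which has degree $\ell$. Two of them coincide, and thus $h^m\in C_D(g)=F$ for some $m$ with $1\leq m\leq\ell$. As $h$ has degree $\ell$ over $K$,
\[
h^m-1=(h-1)(1+h+\dots+h^{m-1})\neq0 .
\]
Therefore $h^m\in C\smallsetminus\{1\}$, and $h\in C_D(h^m)=F$.
\end{proof}

A non-abelian CA-group has trivial center. So the proposition also shows that every CA subgroup of $D^\times$ is CSA.

\subsection{Proof of Theorem~\ref{t:CSA}}
Let $K=\Q_p$. Recall that $|x|=|\Nrd x|_p^{1/\ell}$ is a discrete non-archimedean absolute value on $D$ extending that of $\Q_p$ \cite[Ch.~XII, \S2]{Serre}. Thus $R=\{x:|x|\leq1\}$ is a compact open subring, $\pp=\{x:|x|<1\}$ is an ideal of $R$ of the form $\pi R$, and $R/\pp$ is a finite division ring whose order $q$ is a power of $p$.

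\begin{proof}[Proof of Theorem~\ref{t:CSA}]
Put $G=\SL_1(D)$. A scalar $a$ has reduced norm $a^\ell$, and every root of unity in $\Q_p$ has order dividing $p-1$. Hence $G\cap\Q_p=\{1\}$, and $G$ is CSA by Proposition~\ref{p:CSA}.

The group $G$ is closed in $R^\times$, hence profinite. As a fibre of the submersion $\Nrd\colon D^\times\to\Q_p^\times$, it is analytic of dimension $\ell^2-1>\ell$. So it lies in no subfield of degree $\ell$, and by Lemma~\ref{l:cent} it is not abelian.

Suppose that $G$ is pro-$p$. Then it has trivial image in $(R/\pp)^\times$, whose order $q-1$ is prime to $p$. So $(R/\pp)^\times$ is a continuous quotient of $R^\times/G$. The reduced norm identifies $R^\times/G$ with a closed subgroup of $\Z_p^\times$, and $\Z_p^\times$ has a pro-$p$ subgroup of index $p-1$. It follows that $q=p$, that is, $R=\Z+\pi R$. By iteration the commutative ring $\Z[\pi]$ is dense in $R$. Then $D=R[1/p]$ is commutative, a contradiction.
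\end{proof}

The density argument at the end is borrowed from the classical construction of unramified subfields of $D$ (\emph{loc.~cit.}).

\section{Lie algebras}

Throughout this section $k$ is a finite extension of $\Q_p$, and Lie algebras and their representations are finite dimensional. Subalgebras of CA algebras are CA, and a CA algebra with nonzero center is abelian. In particular a nilpotent CA algebra is abelian. A nonzero semisimple CA algebra is simple, since distinct simple ideals centralize each other.

\subsection{Abelian ideals}
Besides Levi's theorem we use two standard facts \cite[Ch.~I, \S5.3 and \S6.3]{Bou}. If $R$ is the solvable radical of $L$, then the elements of $[L,R]$ act nilpotently in every representation of $L$. If $L$ is semisimple, then its $\ad$-nilpotent elements act nilpotently in every representation.

\begin{prop}\label{p:ideal}
Let $L$ be a CA Lie algebra with a nonzero abelian ideal $I$. Then $L=Q\ltimes A$, where $A$ is a nonzero abelian ideal on which $Q$ acts fixed-point-freely. Moreover $Q$ is abelian, or simple without nonzero $\ad$-nilpotent elements.
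\end{prop}

\begin{proof}
The ideal $A=C_L(I)$ contains $I$ and is abelian by CA. For $0\neq a\in A$, the abelian algebra $C_L(a)$ contains $I$, so it lies in $A$. Hence every $x\in L\smallsetminus A$ acts invertibly on $A$. Let $R\supseteq A$ be the solvable radical. The elements of $[L,R]$ act nilpotently on $A$, so $[L,R]\subseteq A$.

If there is an $x\in R\smallsetminus A$, then $\ad x$ maps $L$ into $A$ and is bijective on $A$. Thus $L=C_L(x)\ltimes A$, and $Q=C_L(x)$ is abelian. If $R=A$, then Levi's theorem gives $L=Q\ltimes A$ with $Q$ semisimple, hence zero or simple. An $\ad$-nilpotent element of $Q$ acts nilpotently on $A$, and is therefore zero.
\end{proof}

\subsection{Simple Lie algebras}
Let $L$ be a simple CA Lie algebra over $k$. Its centroid $K$ is a finite extension of $k$, and $L$ is absolutely simple over $K$ \cite[Ch.~X, \S1]{Jac}. In this subsection we work over $K$.

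\begin{lemma}\label{l:iso}
If $L$ contains an $\ad$-nilpotent element $e\neq0$, then $L\simeq\mathfrak{sl}_2(K)$.
\end{lemma}

\begin{proof}
By the Jacobson--Morozov theorem \cite[Ch.~VIII, \S11.2]{Bou}, $e$ belongs to an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $L$. Then $\ad h$ is diagonalizable with integer eigenvalues. The sum $N$ of its eigenspaces for positive eigenvalues is a nilpotent subalgebra. So both $N$ and $C_L(h)$ are abelian.

Extend scalars to an algebraic closure $\bar K$ and choose a Cartan subalgebra containing $h$. No root vanishes on $h$, since $C_L(h)\otimes\bar K$ is abelian. Hence the roots $\alpha$ with $\alpha(h)>0$ form a positive system, and their root spaces span the abelian algebra $N\otimes\bar K$. But the root spaces of two adjacent simple roots do not commute. The Dynkin diagram, being connected, is therefore a single vertex. Thus $\dim_KL=3$, and $e,h,f$ is a basis of $L$.
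\end{proof}

For the remaining case we quote two classical results.

\begin{fact}\label{f:Kneser}
Let $K$ be a finite extension of $\Q_p$.
\begin{itemize}
\item[(a)] An absolutely simple Lie $K$-algebra without nonzero $\ad$-nilpotent elements is isomorphic to $[D,D]$ for some central division $K$-algebra $D$.
\item[(b)] A central division $K$-algebra of degree $n$ contains an unramified, hence cyclic, extension of $K$ of degree $n$.
\end{itemize}
\end{fact}

Part (a) is the Lie algebra form of Kneser's theorem on anisotropic groups (\cite{Kneser}, \cite[Th.~6.5]{PR}). The hypothesis implies anisotropy because root vectors of a non-trivial split torus are $\ad$-nilpotent. For (b) see \cite[Ch.~XII, \S2]{Serre}. Recall also that $[D,D]$ is the kernel of the reduced trace, so that $D=K\oplus[D,D]$.

\begin{lemma}\label{l:aniso}
If $L$ has no nonzero $\ad$-nilpotent element, then $L$ is of type \textup{(b2)}.
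\end{lemma}

\begin{proof}
By Fact~\ref{f:Kneser}(a) we may take $L=[D,D]$, with $D$ of degree $n>1$. Suppose that $n$ has a divisor $d$ with $1<d<n$. By Fact~\ref{f:Kneser}(b), $D$ has a subfield $E$ of degree $d$ over $K$. Choose $0\neq y\in E\cap L$. Then $C_D(E)\subseteq C_D(y)=K\oplus C_L(y)$, so $C_D(E)$ is a field. By the centralizer theorem its degree is $n^2/d>n$. This is impossible for a subfield of $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:Lie}}

\begin{proof}
Let $L\neq0$ be CA. If $L$ has no nonzero abelian ideal, then it is semisimple, hence simple, and it is of type (b) by Lemmas~\ref{l:iso} and~\ref{l:aniso}. Otherwise write $L=Q\ltimes A$ as in Proposition~\ref{p:ideal}. If $Q$ is simple, then $L$ is of type (c) by Lemma~\ref{l:aniso}. If $Q$ is abelian, then $L$ is of type (a): for $0\neq a\in A$ the map $x\mapsto[x,a]$ from $Q$ to $A$ is injective, so $\dim Q\leq\dim A$.

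Conversely, a nonzero element $x$ of $\mathfrak{sl}_2(K)$ is not scalar, so its centralizer in $M_2(K)$ is the commutative ring $K[x]$. The same holds for $[D,D]\subseteq D$ by Lemma~\ref{l:cent}. Thus the algebras of type (b) are CA. For (a) and (c), let $L=Q\ltimes A$, where $Q$ is CA and acts fixed-point-freely on the abelian ideal $A$ (cf.~\cite[Prop.~2.2]{KM}). If $0\neq x\in A$, then $C_L(x)=A$. If $x\notin A$, then $C_L(x)\cap A=0$, so $C_L(x)$ embeds in the centralizer of the nonzero image of $x$ in $Q$. In both cases $C_L(x)$ is abelian.
\end{proof}

\section{Universal $2$-Frattini extensions}

Throughout this section $G$ is a finite group with a central involution $\sigma$. For a subgroup $H$ containing $\sigma$, a \emph{negative $H$-lattice} is a $\Z_2[H]$-module which is free of finite rank over $\Z_2$ and on which $\sigma$ acts as $-1$.

\subsection{The lifting property}\label{ss:lift}
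The extension \eqref{eq:Phi} is the minimal projective object among the extensions of $G$ by finitely generated $\Z_2[G]$-modules, and $\Omega$ is free of finite rank over $\Z_2$ (see \cite[Ch.~9--11]{Gru}). We make no use of minimality. Projectivity provides, for every such extension $1\to M\to E\to G\to1$, a continuous homomorphism $\Phi\to E$ compatible with the projections to $G$.

This homomorphism restricts to a $G$-map $\Omega\to M$, which kills $\Omega_+$ if $M$ is a negative lattice. So, as observed in \cite[\S3.5]{MWZ},
\begin{equation}\label{eq:lift}
\text{$\Upsilon$ maps over $G$ to every extension of $G$ by a negative $G$-lattice.}
\end{equation}
The kernel $\Omega^-=\Omega/\Omega_+\simeq(1-\sigma)\Omega$ of $\tau$ is itself a negative $G$-lattice.

\subsection{Finite $2$-subgroups}
Coinduction is a familiar way to produce extensions which do not split over a given subgroup; see for instance \cite[\S6]{Zav}. Recall Shapiro's lemma \cite[Ch.~III, \S6 and \S8]{Brown}: if $M'$ is coinduced to $G$ from an $H$-module $M$, then the composite
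\[
H^i(G,M')\xrightarrow{\ \mathrm{res}\ }H^i(H,M')\longrightarrow H^i(H,M)
\]
is an isomorphism, the second map being induced by evaluation at $1$. For finite groups, induced and coinduced modules are isomorphic.

\begin{prop}\label{p:cyclic}
Let $P$ be a $2$-subgroup of $G$ containing $\sigma$. If $\tau$ splits over $P$, then $P$ is cyclic.
\end{prop}

\begin{proof}
Let $M$ be a negative $P$-lattice. Since $\sigma$ is central, the coinduced module $M'$ is a negative $G$-lattice. By \eqref{eq:lift}, every extension of $G$ by $M'$ splits over $P$. In other words, the restriction $H^2(G,M')\to H^2(P,M')$ is zero. Shapiro's lemma now gives $H^2(P,M)=0$.

The negative $P$-lattice $\Lambda=\Z_2[P]/(1+\sigma)$ is induced from the sign module $\Z_2^-$ of $\langle\sigma\rangle$. By Shapiro's lemma again,
\[
H^1(P,\Lambda)\simeq H^1(\langle\sigma\rangle,\Z_2^-)\simeq\Z/2\Z .
\]
Take for $M$ the kernel of the augmentation modulo $2$, $\Lambda\to\F_2$. The exact sequence
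\[
H^1(P,\Lambda)\longrightarrow\Hom(P,\F_2)\longrightarrow H^2(P,M)=0
\]
shows that the $2$-group $P$ has at most one maximal subgroup. Hence $P$ is cyclic.
\end{proof}

\subsection{Proof of Theorem~\ref{t:Ups}}

\begin{proof}
An element of $C\cap\Omega^-$ is fixed by $\tau(x)$, hence by $\sigma$, and so is trivial. Thus $\tau$ maps $C$ isomorphically onto a subgroup of $G$, and splits over that subgroup. The central involution $\sigma$ lies in $\tau(C)$, hence in each of its Sylow $2$-subgroups. By Proposition~\ref{p:cyclic} these are cyclic. Finally, a finite group with a cyclic Sylow $2$-subgroup has a normal $2$-complement \cite[Th.~7.6.1]{Gorenstein}.
\end{proof}

We close with the consequence by which \cite{MWZ} answers \cite[Question~4]{ShZZ}.

\begin{cor}[{\cite[Cor.~1.8]{MWZ}}]
If $G$ is a generalized quaternion $2$-group, then $\Upsilon$ is CA.
\end{cor}

\begin{proof}
Every non-trivial subgroup of $G$ contains $\sigma$. By Theorem~\ref{t:Ups} and its proof, the centralizer of any $x\notin\Omega^-$ is cyclic and meets $\Omega^-$ trivially. Consequently every non-trivial element of $\Omega^-$ has centralizer $\Omega^-$.
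\end{proof}

\end{document}
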